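# The Chow dilogarithm over an arbitrary base: a closed formula and strong reciprocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ünver attached a $k$-valued Chow–Kontsevich dilogarithm to three functions on a curve over $k[t]/(t^2)$, in characteristic $p\ge5$. He expected it to come from a reciprocity map with values in the Bloch group. We construct such a map for curves of any genus over any strictly henselian local ring, as a finite sum of cross-ratios. When the ring contains a field, we prove that it satisfies Goncharov's strong reciprocity law. We deduce Ünver's expectation and extend his regulator to every base scheme of odd characteristic.

## 1. Results

### Notation

For a ring $R$, put $R^\flat=\{x: x(1-x)\in R^\times\}$. Let $B_2(R)$ be the quotient of $\mathbb Z[R^\flat]$ by the five-term elements
$$[x]-[y]+\Big[\frac yx\Big]-\Big[\frac{1-x^{-1}}{1-y^{-1}}\Big]+\Big[\frac{1-x}{1-y}\Big]\qquad(x-y\in R^\times).$$
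Put
$$\mathcal B(R)=B_2(R)/\langle [x]+[1-x],\ [x]+[1/x]\rangle,\qquad U(R)=R^\times/\{\pm1\}.$$
For local rings with infinite residue field, the added relations are killed by $6$, by the computation in [S, §1]. We write $U(R)$ additively. The differential $\delta:\mathcal B(R)\to\Lambda^2U(R)$ is $\delta[x]=(1-x)\wedge x$. We write $k_m=k[t]/(t^m)$.

A *curve* is smooth and projective, with geometrically connected fibres. Let $C$ be a curve over a local ring $A$, and let $S$ be a set of pairwise disjoint sections. Let $G_S$ be the group of invertible meromorphic functions whose Cartier divisor is a finite sum $(f)=\sum_{a\in S}v_a(f)\,a$.

Choose a local equation $t_a$ for each $a\in S$, and put $f^*(a)=(f/t_a^{v_a(f)})(a)$. The total residue $\operatorname{Res}:\Lambda^3G_S\to\Lambda^2U(A)$ is
$$\operatorname{Res}(f_1\wedge f_2\wedge f_3)=\sum_{a\in S}\ \sum_{(i,j,k)\text{ cyclic}}v_a(f_i)\,f_j^*(a)\wedge f_k^*(a).$$
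It does not depend on the $t_a$.

Let $k$ be algebraically closed. For $A=k$ and $S=C(k)$, we have $G_S=k(C)^\times$. For $A=k_2$ and $S=\mathcal P$, a choice of smooth lifting of every closed point, $G_S$ is Ünver's group $k(C,\mathcal P)^\times$.

### Previous results

* **Characteristic $p\geq5$.** Ünver [U1] constructed regulators $\rho,\rho_K:\Lambda^3k(C,\mathcal P)^\times\to k$ for curves over $k_2$. The second is based on Kontsevich's function $\mathcal L_1(x)=\sum_{0<i<p}x^i/i$. He states the expectation that $\rho_K$ is the composite of a Bloch-group-valued reciprocity map with the dilogarithm $\ell i_2^{(p)}$.
* **Characteristic $0$.** Ünver [U2, U3] constructed Chow dilogarithms over $k_m$ and proved the infinitesimal part of strong reciprocity, modulo torsion.
* **Fields.** Goncharov [G] conjectured strong reciprocity and gave formulas in genus at most $1$. Rudenko [R] proved it with rational coefficients, and noted that an explicit construction in higher genus was unknown. Bolbachan [B1, B2] obtained a canonical rational reciprocity map.

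### New results

**Theorem 1.** *Let $A$ be any strictly henselian local ring. For every $(C,S)$ over $A$, formula (3) below defines a canonical homomorphism*
$$H:\Lambda^3G_S\longrightarrow\mathcal B(A)$$
*with the following properties.*

**(a)** *$H$ is compatible with base change, with isomorphisms and with enlarging $S$. It vanishes on $A^\times\wedge\Lambda^2G_S$. On $\mathbb P^1$, for disjoint $\alpha,\beta,\gamma$,*
$$H\big((z-\alpha)\wedge(z-\beta)\wedge(z-\gamma)\big)=\Big[\frac{\gamma-\beta}{\alpha-\beta}\Big].$$

**(b)** $\delta\circ H=\operatorname{Res}$.

**(c)** *If $A$ contains a field and $f,1-f,h\in G_S$, then*
$$H\big((1-f)\wedge f\wedge h\big)=\sum_{c\in S}v_c(h)\,[f(c)],\qquad\text{where }[0]=[1]=[\infty]=0.$$

Parts (b) and (c) together are the strong reciprocity law. They hold, for example, over $k_m$ for every $m$ and every separably closed $k$, including characteristics $2$ and $3$. The function $f$ may be inseparable or wildly ramified. In mixed characteristic we prove only (a) and (b).

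**Theorem 2.** *Let $p$ be odd and let $T$ be any $\mathbb F_p$-scheme, with absolute Frobenius $\mathrm{Fr}$. Let $C/T$ be a curve and let $D\subset C$ be a divisor finite étale over $T$. Let $G_D$ be the group of units on $C\setminus D$ whose divisor is, étale locally on $T$, an integral combination of sections of $D$. There is a canonical homomorphism*
$$\boldsymbol\rho_K:\Lambda^3G_D\to\Gamma(T,\mathrm{Fr}^*\Omega^1_{T/\mathbb F_p}),$$
*compatible with base change. On $\mathbb P^1$ it sends $(z-\alpha)\wedge(z-\beta)\wedge(z-\gamma)$ to*
$$\mathcal L_1(x)\otimes\frac{dx}{x(1-x)},\qquad x=\frac{\gamma-\beta}{\alpha-\beta}.$$

**Theorem 3.** *In the setting of [U1], with $H$ computed over the separable closure of $k$,*
$$\rho_K=\ell i_2^{(p)}\circ H,\qquad \rho=\ell i_2\circ H.$$
*Moreover, $\rho_K$ is the case $T=\operatorname{Spec}k_2$ of $\boldsymbol\rho_K$, followed by the map $r\otimes dx\mapsto r(0)\,x'(0)^p$.*

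**Method and credit.** A general line bundle of degree $g+1$ on a curve of genus $g$ defines a pencil, and so assigns a cross-ratio to four points. These cross-ratios form a cocycle on the lattice of divisors, which is periodic under principal divisors. We evaluate this cocycle on the torus spanned by three principal divisors.

Making cocycles from projected cross-ratios goes back to Gabrielov–Gelfand–Losik, Suslin and Goncharov. The Plücker relation for our pencils is a form of Fay's trisecant identity. The sections $\psi$ below are discrete Baker–Akhiezer functions in Krichever's sense. The element $W$ of §5 is modelled on the Fock–Goncharov $K_2$-class of a triple of flags.

## 2. Construction of $H$

Let $A$ be strictly henselian with residue field $\kappa$, and let $C$ have genus $g$. We may take $S$ finite and nonempty, and we enlarge it when convenient.

### Cross-ratios

Let $V$ be free of rank two over a local ring. For $a,b,c,d\in V^\vee$, any two of which form a basis, put
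$$[a,b,c,d]=\left[\frac{\langle a,c\rangle\langle b,d\rangle}{\langle a,d\rangle\langle b,c\rangle}\right]\in\mathcal B,$$
where $\langle\,,\rangle$ is a determinant. This symbol changes sign under transpositions. The five-term relation reads
$$\sum_{i=1}^5(-1)^i[a_1,\dots,\widehat{a_i},\dots,a_5]=0.\tag{1}$$

Now take five vectors in a free module of rank three, any three of which form a basis. Then
$$\sum_{i=1}^5(-1)^i[a_1,\dots,\widehat{a_i},\dots,a_5]_{\bmod a_i}=0.\tag{2}$$
To see this, normalize the points to be the three coordinate points, $(1:1:1)$ and $(t_1^{-1}:t_2^{-1}:t_3^{-1})$. They lie on the smooth conic $t\mapsto((t_i-t)^{-1})_{i=1,2,3}$. Projection from any of the five points identifies this conic with $\mathbb P^1$, so (2) follows from (1).

### General position

Call a line bundle $M$ on $C$ *nonspecial* if $h^0(M_\kappa)\,h^1(M_\kappa)=0$. Its cohomology is then free and commutes with base change. We use three standard facts.

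1. The reductions of sections are dense in $C_\kappa$. Hence the reductions of line bundles of degree zero are dense in $J=\operatorname{Pic}^0(C_\kappa)$.
2. If $M$ is nonspecial, so are $M(\pm a)$ for every section $a$ whose reduction avoids a certain finite set. For $M(-a)$, avoid the base points when $h^0>0$. For $M(a)$, use Serre duality.
3. If $\deg M\ge2g+1$, a general section of $M_\kappa$ has an étale divisor avoiding any given finite set, by Bertini's theorem. It lifts to a section of $M$. Since $A$ is strictly henselian, the divisor of the lift is a sum of disjoint sections.

A *general* $L$ means a line bundle of degree zero whose reduction lies in a suitable dense open subset of $J$.

### The cocycle

Let $\widetilde K=\mathbb Z[\mathbb Z^S]\otimes\Lambda^\bullet(e_a:a\in S)$ be the Koszul differential graded algebra with $\partial e_a=T^a-1$. It is the cubical chain complex of $\mathbb R^S$, so it is acyclic in positive degrees.

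A lattice path gives a chain $\sum_i\epsilon_iT^{x_i}e_{a_i}$, where the $i$-th step runs along the edge $[x_i,x_i+a_i]$ in the direction $\epsilon_i=\pm1$.

Map $\widetilde K$ to the differential graded algebra
$$K=\mathbb Z[\operatorname{Pic}C]\otimes\Lambda^\bullet(e_a:a\in S),\qquad T^x\mapsto\mathcal O(-x).$$
The *vertices* of a cube $Me_{a_1}\cdots e_{a_n}$, with the $a_i$ distinct, are the bundles $M(-\sum_{i\in I}a_i)$ for $I\subset\{1,\dots,n\}$. The cubes whose vertices are all nonspecial span a subcomplex $K^{\rm ns}$. For any given chain $y$, we have $Ly\in K^{\rm ns}$ for general $L$.

Suppose that $Me_ae_be_ce_d\in K^{\rm ns}_4$ and $\deg M=g+1$. Then $H^0(M)$ has rank two. Any two of the evaluations at $a,b,c,d$ form a basis of its dual, because $M(-a-b)$ and the five similar bundles have no cohomology. Denote the resulting symbol by $[a,b,c,d]_M$. Define $\Omega:K_4^{\rm ns}\to\mathcal B(A)$ by
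$$\Omega(Me_ae_be_ce_d)=\begin{cases}[a,b,c,d]_M&\text{if }\deg M=g+1,\\0&\text{otherwise.}\end{cases}$$

**Lemma 4.** $\Omega\circ\partial=0$ *on* $K_5^{\rm ns}$.

*Proof.* Consider a cube $Me_{a_1}\cdots e_{a_5}$. If $\deg M=g+1$, the claim is (1). If $\deg M=g+2$, it is (2) in $H^0(M)^\vee$. Otherwise every term vanishes. ∎

Let $z\in K_3$ be a cycle, and suppose that the line bundles occurring in it have degrees in $[-d,d]$. Put $n=d+g+4$. Call a lattice path $\ell$ *long* if it starts in degree $\le -n$ and ends in degree $\ge n$.

**Proposition 5.** *Let $\ell$ be long, let $\deg L=0$, and suppose that $Lz\ell\in K_4^{\rm ns}$. Then $\Omega(Lz\ell)$ depends only on the homology class of $z$. It therefore defines a homomorphism $H_3(K)\to\mathcal B(A)$.*

*Proof.* **Independence of $L$.** Put $N=2g+1$. Consider tuples $(a_1,b_1,\dots,a_N,b_N)$ of disjoint new sections with the following property: every vertex of $Lz\ell$ stays nonspecial after twisting by each partial sum of $-a_1+b_1-\dots-a_N+b_N$. This is an open condition on the reductions, and it is nonempty by fact 2.

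Let $\pi$ be the path from $0$ with steps $a_1,-b_1,\dots,a_N,-b_N$, and put $L'=L(\sum b_i-\sum a_i)$. Then $\pi Lz\ell\in K_5^{\rm ns}$, and
$$\partial(\pi Lz\ell)=L'z\ell-Lz\ell+\pi Lz\,\partial\ell.$$
Since $\ell$ is long, $\Omega$ vanishes on the last term for degree reasons. By Lemma 4, $L$ and $L'$ give the same value.

Now fix such $a_i$. The allowed divisors $\sum b_i$ include all those reducing into some dense open subset of $\operatorname{Sym}^NC_\kappa$. The Abel map $\operatorname{Sym}^NC_\kappa\to J$ is a projective bundle. Hence, by fact 3, every general $L'$ arises in this way. Any two choices of $L$ can therefore be compared with a common $L'$.

**Independence of $\ell$.** Given long paths $\ell,\ell'$, join their ends by a path in degrees $\geq n$, and their starts by a path in degrees $\le -n$. The joining paths contribute zero. The resulting loop equals $\partial\sigma$ for some $\sigma\in\widetilde K_2$, and $\Omega(Lz\,\partial\sigma)=0$ for general $L$ by Lemma 4.

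**Boundaries.** If $z=\partial y$, then $Lz\ell=\partial(Ly\ell)-Ly\,\partial\ell$. Take $\ell$ sufficiently long and $L$ general. Then $\Omega$ kills both terms. ∎

For $f\in G_S$, choose a path $\gamma_f$ from $0$ to $(f)$. It is a cycle in $K$, since $(f)$ is principal. Its class is independent of the path because $\widetilde K$ is acyclic. Concatenation of paths shows that this class is additive in $f$. Elements of degree one square to zero, so
$$H(f_1\wedge f_2\wedge f_3):=\Omega(L\gamma_{f_1}\gamma_{f_2}\gamma_{f_3}\ell)$$
is a well-defined homomorphism on $\Lambda^3G_S$.

### The closed formula

Write the three paths as $\sum\epsilon_iT^{x_i}e_{a_i}$, $\sum\epsilon_j'T^{y_j}e_{b_j}$ and $\sum\epsilon_k''T^{z_k}e_{c_k}$. Take $\ell$ along the multiples of one section $o$. For general $L$ we obtain
$$\boxed{H(f_1\wedge f_2\wedge f_3)=\sum_{i,j,k}\epsilon_i\epsilon'_j\epsilon''_k\,[a_i,b_j,c_k,o]_{M_{ijk}}}\tag{3}$$
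where $M_{ijk}=L\big(-x+(g+1+\deg x)\,o\big)$ with $x=x_i+y_j+z_k$. Terms with a repeated section are zero.

*Proof of Theorem 1(a).* Nonspecial bundles remain nonspecial under base change. So the compatibilities follow from the independence of choices. For a constant function we may take the empty path, so $H$ vanishes.

On $\mathbb P^1$, take $o=\infty$. Then (3) has the single term
$$[\alpha,\beta,\gamma,\infty]=[\gamma,\alpha,\beta,\infty]=\Big[\frac{\gamma-\beta}{\alpha-\beta}\Big].\qquad∎$$

## 3. Proof of Theorem 1(b)

**Lemma 6.** *Let $V$ be free of rank two over a local ring $R$, and let $a,b,c,o\in V^\vee$ be such that any two form a basis. Let $\psi$ generate $\ker o$. For $r\in\{a,b,c\}$, let $\psi_r\in\ker r$ satisfy $o(\psi_r)=1$. For $r\neq s$ in $\{a,b,c\}$, put $u_r=r(\psi)$ and $u_s^r=s(\psi_r)$, viewed in $U(R)$. Then*
$$u^r_s-u_s=u_r^s-u_r,\qquad \delta[a,b,c,o]=\sum_{(a,b,c)\ \rm cyclic}\big(u_b^a\wedge u_c^a-u_b\wedge u_c\big).$$
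*The first identity needs only the three functionals $r,s,o$.*

*Proof.* The element $\psi\wedge\psi_r$ does not depend on $r$. Evaluating determinants on it gives $\langle r,o\rangle=u_r$ and $\langle r,s\rangle=u_r+u_s^r$ in $U(R)$. By antisymmetry of the determinant, $q_{rs}:=u_s^r-u_s$ is symmetric in $r$ and $s$.

The cross-ratio has class $q_{ac}-q_{bc}$. By the Plücker relation, one minus the cross-ratio has class $q_{ab}-q_{bc}$. Thus
$$\delta[a,b,c,o]=\sum_{\rm cyclic}q_{ab}\wedge q_{ac}.$$
The asserted expression differs from this by $\sum_{\rm cyclic}(q_{ab}\wedge u_c+u_b\wedge q_{ac})$, which is zero. ∎

Choose a section $o$ disjoint from $S$. Suppose first that $f_i(o)=1$ for $i=1,2,3$. Write $\gamma_i\in\widetilde K$ for the three paths. We work in a box in $\mathbb Z^S$ containing all sums of their vertices, and take $L$ general for this box.

The bundle $L_x=L(-x+(g+\deg x)o)$ has degree $g$, so $H^0(L_x)$ has rank one. Fix local equations of the sections, and trivializations of $L$ along them. Let $\psi_x$ be the generator of $H^0(L_x)$ with leading coefficient $1$ at $o$. Let $u_a(x)\in U(A)$ be its leading coefficient at $a$.

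Apply Lemma 6 to $V=H^0(L_x(o))$, with $\psi=\psi_x$ and $\psi_a=\psi_{x+a}$. The first identity says that $u$ is a closed $1$-cochain. Hence
$$u_a(x)=\theta(x+a)-\theta(x)$$
for some function $\theta$ on the box.

Define a $2$-cochain by $w(T^xe_ae_b)=u_a(x)\wedge u_b(x)$. The second identity and (3) give
$$\delta H(f_1\wedge f_2\wedge f_3)=w\big(\partial(\gamma_1\gamma_2\gamma_3)\big)=\sum_{(i,j,k)\ \rm cyclic}w\big((T^{(f_i)}-1)\gamma_j\gamma_k\big).\tag{4}$$

Let $\chi_i:\mathbb Z^S\to U(A)$ be the linear map with $\chi_i(a)=f_i^*(a)$. Since $\psi_{x+(f_i)}=f_i\psi_x$, there are constants $c_i$ with
$$u_a(x+(f_i))=u_a(x)+\chi_i(a),\qquad\theta(x+(f_i))-\theta(x)=\chi_i(x)+c_i.$$
In particular,
$$m_{ij}:=\chi_i((f_j))=\theta((f_i)+(f_j))-\theta((f_i))-\theta((f_j))+\theta(0)$$
is symmetric in $i$ and $j$.

Write $\int_j\Phi(y,b)=\sum\epsilon\,\Phi(y,b)$, the sum over the terms $\epsilon T^ye_b$ of $\gamma_j$. Translation by $(f_i)$ changes $u_b\wedge u_c$ by
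$$\chi_i(b)\wedge u_c+u_b\wedge\chi_i(c)+\chi_i(b)\wedge\chi_i(c).$$
The sum of $u$ along the translated path $y+\gamma_k$ is $\chi_k(y)+c_k$. So the $(i,j,k)$ term of (4) equals
$$\int_j\chi_i(b)\wedge\chi_k(y)+\int_k\chi_j(y)\wedge\chi_i(b)+m_{ij}\wedge c_k+c_j\wedge m_{ik}+m_{ij}\wedge m_{ik}.$$

The terms containing $c_1,c_2,c_3$ cancel in the cyclic sum. To evaluate the two sums along $\gamma_j$, telescope the function $y\mapsto\chi_i(y)\wedge\chi_k(y)$ along that path:
$$\int_j\big(\chi_i(b)\wedge\chi_k(y)+\chi_i(y)\wedge\chi_k(b)\big)=m_{ij}\wedge m_{kj}+\sum_bv_b(f_j)\,\chi_k(b)\wedge\chi_i(b).$$
The term $m_{ij}\wedge m_{kj}$ cancels the term $m_{jk}\wedge m_{ji}$ coming from $(j,k,i)$. What remains is $\operatorname{Res}(f_1\wedge f_2\wedge f_3)$.

Finally, every function is a constant times a normalized one, and $H$ kills wedges containing a constant. So does $\operatorname{Res}$. Indeed, for $\lambda,\lambda'\in A^\times$,
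$$\operatorname{Res}(\lambda\wedge f_2\wedge f_3)=m_{32}\wedge\lambda+\lambda\wedge m_{23}=0,$$
and $\operatorname{Res}(\lambda\wedge\lambda'\wedge f)=0$ because $(f)$ has degree zero. ∎

## 4. Rigidity on rational varieties

To prove (c), we will push line bundles forward along $f$. This reduces (c) to an identity whose parameters range over smooth rational varieties. This section supplies the tools for proving such identities.

We use the following known results.

* **(K1)** [MM] For a local ring $R$ with infinite residue field, there is a natural exact sequence
$$K_3^{\rm ind}(R)\to B_2(R)\xrightarrow{\tilde\delta}\frac{R^\times\otimes R^\times}{\langle x\otimes y+y\otimes x\rangle}\to K_2(R)\to0,$$
where $\tilde\delta[x]=(1-x)\otimes x$ and $K_3^{\rm ind}=\operatorname{coker}(K_3^M\to K_3)$.
* **(K2)** Let $R$ be a local ring of a smooth variety over an infinite field, with fraction field $F$. Then $K_n(R)\to K_n(F)$ is injective [Q]. An element of $K_3^M(F)$ with zero residue at all height-one primes of $R$ comes from $K_3^M(R)$ [Ke].
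* **(K3)** For $F=k(t_1,\dots,t_n)$, we have $K_3^{\rm ind}(k)\cong K_3^{\rm ind}(F)$ [S]. An element of $K_2(F)$ with trivial tame symbols on $\mathbb A^n$ comes from $K_2(k)$ [Mi].

In §§4 and 5, $k$ is an algebraically closed field.

**Lemma 7.** *Let $X$ be a smooth integral rational $k$-variety with function field $F$. Let $R$ be its local ring at any point, possibly the generic point.*

1. *The kernel of $\delta$ on $\mathcal B(R)$ comes from $\mathcal B(k)$.*
2. *The map $\mathcal B(R)\to\mathcal B(F)$ is injective, with image $\delta^{-1}(\Lambda^2U(R))$.*
3. *Suppose that $X=\mathbb A^n$, and that $W\in\Lambda^2U(F)$ lies in $\Lambda^2U(\mathcal O_{X,x})+\delta\mathcal B(F)$ for every $x$ of codimension one. Then $W\in\Lambda^2U(k)+\delta\mathcal B(F)$.*

*Proof.* By (K2), the map $K_3^{\rm ind}(R)\to K_3^{\rm ind}(F)$ is injective. By (K3), it follows that $K_3^{\rm ind}(R)=K_3^{\rm ind}(k)$.

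(1) Let $\xi\in B_2(R)$ satisfy $\delta\xi=0$. Then $\tilde\delta\xi=(-x)\otimes x+(-1)\otimes y$ for some units $x,y$. The expression $(-x)\otimes x$ is additive in $x$, and it equals $\tilde\delta([x]+[1/x])$ when $x\in R^\flat$. Since $R^\flat$ generates $R^\times$, we may assume that $\tilde\delta\xi=(-1)\otimes y$ without changing the class of $\xi$ in $\mathcal B(R)$.

In characteristic $2$ this element is zero. Otherwise, the relation $\{-1,y\}=0$ in $K_2(F)$ shows that $y$ has even order along every prime divisor of an affine space with function field $F$. So $y$ is a square in $F$, hence in $R$, and again $\tilde\delta\xi=0$. Now apply (K1).

(2) Since $R$ is factorial, $U(R)$ is a direct summand of $U(F)$. By (1), the kernel of $\mathcal B(R)\to\mathcal B(F)$ therefore comes from $\mathcal B(k)$. But $\mathcal B(k)$ injects into $\mathcal B(F)$, because finitely many relations can be evaluated at a general $k$-point. This proves injectivity.

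By (K1), $\operatorname{coker}\delta=K_2(R)/\{-1,R^\times\}$. This injects into the corresponding group for $F$. Indeed, $K_2(R)\subset K_2(F)$, and if $\operatorname{char}k\ne2$ and $\{-1,y\}\in K_2(R)$, then $y\in R^\times F^{\times2}$. Together with (1) for $F$, this gives the description of the image.

(3) A lift to $K_2(F)$ of the class of $W$ has all its tame symbols equal to $\pm1$. Adding $\{-1,y\}$ for a suitable polynomial $y$ makes them all trivial. Apply (K3). ∎

**Lemma 8.** *Let $\mathcal V$ be a valuation ring of a field $F$, with residue field $F'$. There is a specialization homomorphism $\mathcal B(F)\to\mathcal B(F')$ sending $[x]$ to $[\bar x]$ for $x\in\mathcal V^\flat$, and to $0$ otherwise.*

*Proof.* The two symmetry relations are clearly preserved. Suppose that some term of (1) survives. Choose a coordinate in which its four points have distinct reductions. If the fifth point has a new reduction, we obtain (1) over $F'$. Otherwise exactly two terms survive, and they cancel. ∎

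## 5. Proof of Theorem 1(c)

### Flagged bundles

Fix $N\ge1$, and let $R$ be a local $k$-algebra. A *flagged bundle* is a vector bundle $\mathcal E$ of rank $N$ on $\mathbb P^1_R$, with complete flags in its fibres at $z=0,1,\infty$.

For $0\le i,j,l\le N$, let $\mathcal E(i,j,l)$ be the subsheaf of sections whose values at these three points lie in the flag steps of codimensions $i,j,l$. Extend this to all integers by the rule that adding $N$ to an index twists down by the corresponding point. Then
$$\chi(\mathcal E(i,j,l))=\chi(\mathcal E)-i-j-l.$$
Each $\mathcal E(0,0,l)$ is again a flagged bundle, called a *shift* of $\mathcal E$.

Call $\mathcal E$ *generic* if every $\mathcal E(i,j,l)$ with $\chi=0$ has no cohomology. By periodicity, this amounts to finitely many open conditions.

Trivialize the successive rank-one quotients at $0,1,\infty$. This gives functionals $a_i,b_j,o_l$ on $\mathcal E(i,j,l)$. We choose them so that
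$$a_{i+N}(zs)=a_i(s),\qquad b_{j+N}((z-1)s)=b_j(s),\qquad o_{l-N}(zs)=o_l(s).$$

Let $\mathcal E$ be generic. Given $i,j$, take the $l$ for which $\chi(\mathcal E(i,j,l))=1$. Let $\psi_{ij}$ be the global section of this bundle with $o_l(\psi_{ij})=1$. Then
$$\psi_{i+N,j}=z\psi_{ij},\qquad\psi_{i,j+N}=(z-1)\psi_{ij}.\tag{5}$$
Hence $u_{ij}=a_i(\psi_{ij})$ and $v_{ij}=b_j(\psi_{ij})$, viewed in $U(R)$, are $N$-periodic in both indices. By Lemma 6, they form a closed $1$-cochain on $\mathbb Z^2$. Its periods are $\mu=\sum_{i\bmod N}u_{ij}$ and $\nu=\sum_{j\bmod N}v_{ij}$. Put
$$W(\mathcal E)=\sum_{i,j\bmod N}u_{ij}\wedge v_{ij}-\mu\wedge\nu\ \in\Lambda^2U(R).$$

This element does not depend on the trivializations:

* Rescaling one $a_i$, with its periodic translates, by $s$ changes both $\sum u_{ij}\wedge v_{ij}$ and $\mu\wedge\nu$ by $s\wedge\nu$. The case of $b_j$ is symmetric.
* Rescaling one $o_l$ by $s^{-1}$ adds $s$ to $u$ and $v$ along one antidiagonal. The sum of $v-u$ over that antidiagonal is the period along a staircase with displacement $(-N,N)$, namely $\nu-\mu$. So both terms change by $s\wedge(\nu-\mu)$.

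Clearly $W$ is also invariant under shifts.

### Modifications away from $0,1,\infty$

Let $\lambda\in R^\flat$, and let $\mathcal E'$ be the kernel of a surjection $c:\mathcal E\to\mathcal O/(z-\lambda)$. It inherits flags from $\mathcal E$. If both bundles are generic, put
$$\phi(\mathcal E,\mathcal E')=\sum_{0\le i,j<N}[b_j,a_i,c,o_l].$$
Each symbol is taken on $H^0(\mathcal E(i,j,l))$, with $l$ determined by $\chi=2$.

**Lemma 9.** $\ \delta\big(\phi(\mathcal E,\mathcal E')-[\lambda]\big)=W(\mathcal E)-W(\mathcal E')$.

*Proof.* Use the induced trivializations on $\mathcal E'$, and mark its data with primes. Put $y_{ij}=c(\psi_{ij})$. Let $\sigma,\tau\in U(R)$ be the classes of $\lambda$ and $1-\lambda$. By (5),
$$y_{i+N,j}=y_{ij}+\sigma,\qquad y_{i,j+N}=y_{ij}+\tau.$$
The first identity of Lemma 6 gives $u'_{ij}-u_{ij}=y_{i+1,j}-y_{ij}$, and similarly for $v$. Hence $\mu'=\mu+\sigma$ and $\nu'=\nu+\tau$.

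Sum the second identity of Lemma 6 over $i,j$. Two of its three differences telescope, and we obtain
$$-\delta\phi=\nu\wedge\sigma+\tau\wedge\mu+\sum u'_{ij}\wedge v'_{ij}-\sum u_{ij}\wedge v_{ij}=W(\mathcal E')-W(\mathcal E)+\sigma\wedge\tau.$$
Since $\delta[\lambda]=\tau\wedge\sigma$, the lemma follows. ∎

**Proposition 10.** *There is a constant $W_0\in\Lambda^2U(k)$, and there are elements $\Psi(\mathcal E)\in\mathcal B(R)$ for all generic flagged bundles of rank $N$ over local $k$-algebras $R$, such that*
$$\delta\Psi(\mathcal E)=W(\mathcal E)-W_0.$$
*These elements are invariant under isomorphisms and shifts, and are compatible with base change.*

*Proof.* Shift $\mathcal E$ so that $\chi=0$. It then has no cohomology, so it is isomorphic to $\mathcal O(-1)^N$. The flags on this bundle are parametrized by the cube $\mathrm{Fl}^3$ of the flag variety. Let $X\subset\mathrm{Fl}^3$ be the generic locus, which we may assume nonempty. Put $F=k(X)$, and let $\mathcal E$ now denote the universal flagged bundle.

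Let $R$ be the local ring of $\mathrm{Fl}^3$ at a point of codimension one, with residue field $F'$. We claim that
$$W(\mathcal E_F)\in\Lambda^2U(R)+\delta\mathcal B(F).\tag{6}$$
Let $h$ be the maximum of $h^0(\mathcal E(i,j,l)_{F'})$ over the triples with $\chi=0$. If $h=0$, then $\mathcal E$ is generic over $R$, and (6) is clear.

Otherwise, use a basis on $\mathbb A^1_R$ to define a modification $\mathcal E'\subset\mathcal E$ by a general $(\lambda,c)\in k\times k^N$. A general such functional is nonzero on any prescribed finite set of nonzero rational sections over $F$ or $F'$. Hence $\mathcal E'_F$ is generic, and each positive $h^0$ under consideration drops by one.

Do the same to the Serre dual of $\mathcal E'$. This gives $\mathcal E'\subset\mathcal E''$, with $\mathcal E''_F$ generic, and each of the corresponding values of $h^1$ drops by one. Thus $\mathcal E''$ has invariant $h-1$, and it is still free on $\mathbb A_R^1$. By Lemma 9, $W(\mathcal E_F)\equiv W(\mathcal E''_F)$ modulo $\delta\mathcal B(F)$. Induction on $h$ proves (6).

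Apply Lemma 7(3) to a big cell of $\mathrm{Fl}^3$. It gives $W_0$ and $\Psi\in\mathcal B(F)$ with $\delta\Psi=W(\mathcal E_F)-W_0$. By Lemma 7(2), $\Psi$ comes from a unique element of $\mathcal B(\mathcal O_{X,x})$ for every $x\in X$. It can therefore be pulled back, functorially, to every point of $X$ with values in a local $k$-algebra.

It remains to prove invariance under $\mathrm{GL}_N=\operatorname{Aut}(\mathcal O(-1)^N)$. On the rational variety $\mathrm{GL}_N\times X$, the element $\Psi(\gamma x)-\Psi(x)$ is killed by $\delta$. By Lemma 7 it is a constant. Setting $\gamma=1$ shows that this constant is zero. ∎

### Allowing $\lambda=0$

We need a slightly more general notion. A *modification* of $\mathcal E$ now consists of:

* an element $\lambda\in R$ with $1-\lambda\in R^\times$;
* surjections $c_i:\mathcal E(i,0,0)\to\mathcal O/(z-\lambda)$ and elements $x_i\in R$, for $i\in\mathbb Z$, such that
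$$c_i|_{\mathcal E(i+1,0,0)}=x_ic_{i+1},\qquad c_{i+N}(zs)=c_i(s).$$

These conditions imply $x_{i+N}=x_i$ and $\lambda=x_0\cdots x_{N-1}$.

The kernels of the $c_i$ form a periodic chain of vector bundles, in which each inclusion has determinant $z$ times a unit. They therefore define a flagged bundle $\mathcal E'$. When $\lambda$ is a unit, this is the earlier notion.

Suppose that $\mathcal E$ and $\mathcal E'$ are generic. Then $\langle a_i,c_i\rangle$ is $x_i$ times a unit, because $c_i(\psi_{i+1,j})=x_ic_{i+1}(\psi_{i+1,j})$. The other five determinants among $a_i,b_j,c_i,o_l$ are units.

Call the modification *pure* if every $x_i$ is zero or a unit. For a pure modification, put
$$\phi(\mathcal E,\mathcal E')=\sum_{0\le i,j<N,\ x_i\ne0}[b_j,a_i,c_i,o_l].$$

**Proposition 11.** *There is $\beta_N\in\mathcal B(k)$ such that every pure modification between generic flagged bundles of rank $N$, over any local $k$-algebra, satisfies*
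$$\phi(\mathcal E,\mathcal E')=[\lambda]+\Psi(\mathcal E)-\Psi(\mathcal E')+\beta_N.\tag{7}$$

*Proof.* Shift both bundles, and choose an isomorphism $\mathcal E\cong\mathcal O(-1)^N$ that makes the flag at $0$ standard. On $\mathbb A^1$, the bundle $\mathcal E(i,0,0)$ is then generated by the $s_m$ with $m\ge i$. Here $s_0,\dots,s_{N-1}$ is the standard basis and $s_{m+N}=zs_m$.

Put $y_m=c_m(s_m)$, so that $y_{m+N}=y_m$. Then
$$c_i(s_m)=x_i\cdots x_{m-1}y_m\qquad(m\geq i).$$
Conversely, any periodic $x_m,y_m$ define compatible maps $c_i$ by this formula. Surjectivity, invertibility of $1-\lambda$, and genericity of the two bundles are open conditions. So our data are parametrized by an open subset
$$Z\subset\mathrm{Fl}^2\times\mathbb A^{2N}.$$
By Lemma 9 and Lemma 7(1), identity (7) holds over $k(Z)$ for some constant $\beta_N$.

For $I\subset\{0,\dots,N-1\}$, let $Z_I\subset Z$ be the stratum where $x_i=0$ for $i\in I$ and the other $x_i$ are invertible. If it is nonempty, it is smooth, integral and rational. The local ring of $Z$ at its generic point is regular, so it is dominated by a valuation ring with the same residue field $k(Z_I)$.

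Specialize (7) along this valuation ring, using Lemma 8. The terms of $\phi$ with $i\in I$ become zero, and so does $[\lambda]$ if $I\ne\emptyset$. All other terms become their reductions. Hence (7) holds over $k(Z_I)$, with the same $\beta_N$.

By Lemma 7(2), it then holds over every local ring of $Z_I$. Every pure modification is pulled back from such a local ring. ∎

### End of the proof

Suppose that $A$ contains a field. By Hensel's lemma, it contains an algebraic closure $k$ of the prime field.

If $(f)=0$, then $f$ is constant and both sides of (c) vanish. Otherwise $f:C\to\mathbb P^1_A$ is finite and flat of some degree $N$. Its fibres $D_0,D_1,D_\infty$ are sums of sections in $S$, with multiplicities.

Enlarge $S$ using fact 3, so that $h$ is a product of functions whose divisors each meet at most one of these three fibres. Both sides of (c) are additive in $h$. Both change sign under $f\mapsto1-f$ and under $f\mapsto1/f$. We may therefore assume that $(h)$ avoids $D_1$ and $D_\infty$.

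Order the sections in each of the three fibres, with repetitions. This gives increasing lattice paths $\pi_0,\pi_1,\pi_\infty$ from $0$ to $D_0,D_1,D_\infty$. It also makes $f_*M$ a flagged bundle for every line bundle $M$, by successive vanishing along the ordered sections. This flagged bundle is generic when the reduction of $M$ is general in its component of the Picard scheme.

The three fibres are linearly equivalent. So in $K$ we may take
$$\gamma_f=\pi_0-\pi_\infty,\qquad\gamma_{1-f}=\pi_1-\pi_\infty,\qquad\ell=\sum_{|n|\le n_0}T^{nD_\infty}\pi_\infty,$$
with $n_0$ large. Since $\pi_\infty^2=0$,
$$H((1-f)\wedge f\wedge h)=\Omega(L\pi_1\pi_0\gamma_h\ell).$$

Consider a term $\epsilon T^xe_c$ of $\gamma_h$, and put $M=L(-x)$. We may choose $\gamma_h$ so that $c$ always lies in the support of $(h)$. Evaluation at $c$ gives a modification $f_*M(-c)\subset f_*M$ with $\lambda=f(c)$. Here $x_i=0$ if the corresponding section of $D_0$ is $c$, and $x_i$ is a unit otherwise. So the modification is pure.

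Degree $g+1$ corresponds to $\chi=2$. For general $L$, the definitions therefore give
$$\Omega(M\pi_1\pi_0e_c\ell)=\phi\big(f_*M,\ f_*M(-c)\big).$$

Sum (7) along $\gamma_h$. The $\Psi$ terms telescope to
$$\Psi(f_*L)-\Psi\big(f_*L(-(h))\big)=0.$$
The constant $\beta_N$ occurs with total coefficient equal to the degree of $(h)$, which is zero. What remains is $\sum_cv_c(h)[f(c)]$. This proves (c) and completes the proof of Theorem 1. ∎

## 6. Regulators

### Proof of Theorem 2

For an $\mathbb F_p$-algebra $R$, write $\mathrm{Fr}^*\Omega_R^1=R\otimes_{\mathrm{Fr},R}\Omega^1_R$, so that $r\otimes s\omega=rs^p\otimes\omega$. We claim that
$$\mathcal K[x]=\mathcal L_1(x)\otimes\frac{dx}{x(1-x)}$$
defines a homomorphism on $\mathcal B(R)$.

It suffices to check the relations over the reduction modulo $p$ of
$$\widetilde R=(\mathbb Z/p^2)\Big[X,Y,\frac1{XY(1-X)(1-Y)(X-Y)}\Big]$$
and of its one-variable analogue. Let $\varphi$ be the Frobenius lift with $X\mapsto X^p$ and $Y\mapsto Y^p$. The Fermat quotient $q(u)=(\varphi(u)/u^p-1)/p$ is a homomorphism $U(\widetilde R)\to\widetilde R/p$, since $p$ is odd.

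The homomorphism $u\wedge v\mapsto q(u)\otimes d\log v-q(v)\otimes d\log u$ sends $\delta[x]$ to
$$\big((1-x)^pq(1-x)+x^pq(x)\big)\otimes\frac{dx}{x(1-x)}=\frac{1-x^p-(1-x)^p}{p}\otimes\frac{dx}{x(1-x)}.$$
This is $\mathcal K[x]$, by the classical congruence $\frac1p\binom pi\equiv(-1)^{i-1}/i$. The defining relations of $\mathcal B$ lift to $\widetilde R$ and are killed there by $\delta$. The claim follows.

At each geometric point of $T$, with strict henselization $A$, we obtain the germ $\mathcal K(H(f_1\wedge f_2\wedge f_3))\in\mathrm{Fr}^*\Omega^1_A$. The sections and the bundle $L$ in (3) spread out to an étale neighbourhood. After shrinking it, the finitely many disjointness and nonspeciality conditions hold there.

Applying $\mathcal K$ to (3) then gives a section over that neighbourhood. By Proposition 5, it has the prescribed germ at every geometric point. So these local sections agree on overlaps, and they descend to $T$. Compatibility with base change and the value on $\mathbb P^1$ follow from Theorem 1(a). ∎

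### Proof of Theorem 3

We use two facts from [U1].

First, by [U1, §3], there is a homomorphism $\ell^{(p)}:\Lambda^2U(k[[t]])\to k$ such that
$$\ell^{(p)}(\delta[x])=\ell i_2^{(p)}[x\bmod t^2],\qquad \ell i_2^{(p)}[s+as(1-s)t]=a^p\mathcal L_1(s).$$
In particular, $\ell i_2^{(p)}$ is $\mathcal K$ followed by $r\otimes dx\mapsto r(0)x'(0)^p$. So it factors through $\mathcal B(k_2)$, and the last assertion of the theorem follows from the first.

Second, the defining formula for the homomorphism $\rho_K$ in [U1, §7.1] commutes with separable extension of $k$. It involves only those members of $\mathcal P$ that occur in the divisors of the three functions. If the curve and the functions have good global lifts to $k[[t]]$, it reduces to
$$\rho_K(f_1\wedge f_2\wedge f_3)=\ell^{(p)}\operatorname{Res}(\tilde f_1\wedge\tilde f_2\wedge\tilde f_3).$$

We may thus assume that $k$ is separably closed. For a liftable triple, Theorem 1(b) over $k[[t]]$ and base change to $k_2$ give
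$$\rho_K(f_1\wedge f_2\wedge f_3)=\ell^{(p)}\delta H(\tilde f_1\wedge\tilde f_2\wedge\tilde f_3)=\ell i_2^{(p)}H(f_1\wedge f_2\wedge f_3).$$

It remains to reduce to liftable triples. By fact 3, choose functions $h_1,h_2,h_3$ whose divisors are supported on mutually disjoint sets of new sections. We may arrange that the zero divisor $P_i$ of $h_i$ is a sum of at least $2g+1$ distinct sections. Change $\mathcal P$ at the new points so that it contains the new sections. This does not change $\rho_K(f_1\wedge f_2\wedge f_3)$.

Write $f_i=(f_ih_i)/h_i$ and expand. We obtain eight triples $(f_1',f_2',f_3')$. In each of them, $(f_i')=P_i-E_i$ with $E_i$ disjoint from $P_1\cup P_2\cup P_3$.

Lift $C$ to $k[[t]]$, which is possible because curves are unobstructed. Lift the sections occurring in the $E_i$ arbitrarily. Since $\deg E_i>2g-2$, the section $f'_i\in H^0(\mathcal O(E_i))$ lifts to $H^0(\mathcal O(\widetilde E_i))$. The zero divisor of the lift is étale, so it is a sum of disjoint sections lifting $P_i$. Hence all eight triples are liftable, and $\rho_K=\ell i_2^{(p)}\circ H$.

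The proof for $\rho$ is identical, with the map $\ell_2\wedge\ell_1$ of [U1, §2] in place of $\ell^{(p)}$. ∎

### Higher modulus

Let $\ell_i(u)$ be the coefficient of $t^i$ in $\log(u/u(0))$. For $2\le m<r<2m$, put $\ell_{m,r}=\sum_{i=1}^{r-m}i\,\ell_{r-i}\wedge\ell_i$.

**Corollary 12.** *Let $k$ be separably closed of characteristic $p\ge r$. For curves over $k_m$, there is a canonical homomorphism $\rho_{m,r}:\Lambda^3G_S\to k$ which equals $\ell_{m,r}\circ\operatorname{Res}$ computed on any good lift to $k[[t]]$.*

*Proof.* In characteristic zero, $\ell_{m,r}\delta[x]$ depends only on $x\bmod t^m$ [U3, §2]. Writing $x=\sum x_it^i$, this is an identity in
$$\mathbb Z[1/(r-1)!][x_0^{\pm1},(1-x_0)^{-1},x_1,x_2,\dots].$$
So it also holds in characteristic $p\geq r$. The defining relations of $\mathcal B(k_m)$ lift to $k[[t]]$, so $\ell_{m,r}\circ\delta$ descends to $\mathcal B(k_m)$. Compose it with $H$ and apply Theorem 1(a) and (b). ∎
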